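\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\diff}{{\mathrm d}}
\newcommand{\imag}{{\mathrm i}}
\newcommand{\Jop}{{\mathbf J}}
\newcommand{\Pop}{{\mathbf P}}

\begin{document}

\title{Heisenberg uniqueness pairs and the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A curve $\Gamma$ and a set $\Lambda$ in the plane form a Heisenberg uniqueness
pair if a finite measure on $\Gamma$, absolutely continuous with respect to arc
length, is determined by the values of its Fourier transform on $\Lambda$.
Hedenmalm and Montes-Rodr\'\i{}guez showed, using ergodic theory, that the
hyperbola $x_1x_2=1$ and the lattice-cross with spacings $\alpha,\beta$ form
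such a pair exactly when $\alpha\beta\le1$. We give a short elementary proof of
the full theorem. One rational function $w$ settles both directions. For
$\alpha\beta>1$ it is integrable, and it is a counterexample. For
$\alpha\beta\le1$ it has real poles, and comparison with $w$ rules out every
counterexample. The comparison uses only the case of equality in the triangle
inequality and the divergence of the harmonic series.
\end{abstract}

\maketitle

\section{Introduction}

\noindent\textbf{Heisenberg uniqueness pairs.}
For a finite complex Borel measure $\mu$ on $\R^2$, we write
\[
\widehat\mu(\xi)=\int_{\R^2}\e^{\pi\imag(x_1\xi_1+x_2\xi_2)}\,\diff\mu(x),
\qquad \xi\in\R^2.
\]
Following \cite{HM}, a curve $\Gamma$ and a set $\Lambda\subset\R^2$ are said
to form a \emph{Heisenberg uniqueness pair} if $\mu=0$ is the only such measure
that is carried by $\Gamma$, is absolutely continuous with respect to arc
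length, and has $\widehat\mu=0$ on $\Lambda$.
\medskip

\noindent\textbf{The hyperbola.}
When $\Gamma$ is the hyperbola $x_1x_2=1$, the function $u=\widehat\mu$
satisfies the Klein-Gordon equation $\partial_1\partial_2u+\pi^2u=0$. Our
subject is the following theorem.

\begin{thm}[Hedenmalm and Montes-Rodr\'\i{}guez \cite{HM}]
\label{thm-main}
Let $\alpha,\beta>0$. The hyperbola $\Gamma=\{x\in\R^2:\,x_1x_2=1\}$ and the
lattice-cross
\[
\Lambda=(\alpha\Z\times\{0\})\cup(\{0\}\times\beta\Z)
\]
form a Heisenberg uniqueness pair if and only if $\alpha\beta\le1$.
\end{thm}

By duality, this is the same as saying that the linear span of the functions
$\e^{\pi\imag\alpha nt}$ and $\e^{\pi\imag\beta n/t}$, $n\in\Z$, is weak-star
dense in $L^\infty(\R)$ precisely for $\alpha\beta\le1$.
\medskip

\noindent\textbf{Earlier work.}
In \cite{HM}, uniqueness is reduced to an eigenvalue problem for the transfer
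operator of a Gauss-type map. The case $\alpha\beta=1$ then rests on
Schweiger's ergodicity theorem for continued fractions with even partial
quotients \cite{S}, together with Birkhoff's theorem for an infinite invariant
measure. The case $\alpha\beta<1$ is treated separately, and needs the fact
that the points whose orbits never leave a certain interval form a null set.
In \cite{HM2}, the theorem is recovered from a deeper result about $H^\infty$.
The biorthogonal system at the critical density is studied in
\cite{BHMRV} and \cite{HM3}.

The argument closest to ours is due to Radchenko and Ramos \cite{RR}. They
obtain the analogue of Theorem \ref{thm-main} for a class of square integrable
densities from the Poincar\'e-Wirtinger inequality. At the critical density,
the case of equality gives them a function that is periodic in both $t$ and
$1/t$, and results on discrete groups show that it is constant. Their class
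does not contain all integrable densities, and for these they appeal to the
dynamical methods of \cite{HM2}.
\medskip

\noindent\textbf{The present proof.}
We treat all integrable densities, and we make no distinction between
$\alpha\beta<1$ and $\alpha\beta=1$. Beyond basic integration theory, the only
result taken for granted is that an integrable periodic function is determined
by its Fourier coefficients.

Several ingredients have precedents. The plan of extracting two periodicities
from a case of equality is that of \cite{RR}. Taking absolute values and
comparing total masses is a step in \cite{HM}. For $\alpha\beta=1$, our
function $w$ is a multiple of Schweiger's invariant density $1/(1-t^2)$, and
its telescoping property is used in \cite{HM}. For $\alpha\beta>1$, the
imaginary part of $w$ is a difference of two Poisson kernels, which is the
counterexample of \cite{HM}. Finally, comparing two densities by means of a
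strictly convex function of their ratio is a standard device in information
theory \cite{C}.

The simplification comes from two observations. First, if $h\ge0$ is
integrable, then so is $\sqrt{w^2+h^2}-|w|$, even when $w$ is not. This
expression takes the place of the quadratic energy in \cite{RR}. Second, we
never need to know that invariant functions are constant. The invariant
function we meet is integrable against a weight with a pole, and a single
M\"obius map fixing that pole forces it to vanish.

\section{Periodization and inversion}
\label{sec-per}

\noindent\textbf{Two operators.}
Throughout, $a=(\alpha\beta)^{-1/2}$, and relations between measurable
functions are understood to hold almost everywhere. All our changes of
variables are M\"obius maps, so they preserve null sets. We put
\[
\Pop f(t)=\sum_{k\in\Z}f(t+2ak),\qquad
\Jop f(t)=\frac1{t^2}\,f\Big(-\frac1t\Big).
\]
The operator $\Jop$ is an isometry of $L^1(\R)$, with $\Jop\Jop f=f$ and
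$\Jop|f|=|\Jop f|$. For $f\in L^1(\R)$, the series $\Pop f$ converges
absolutely almost everywhere, and its sum is $2a$-periodic and integrable over
a period.

\begin{lem}
\label{lem-per}
$(\Gamma,\Lambda)$ is a Heisenberg uniqueness pair if and only if the system
\begin{equation}
\Pop f=0,\qquad \Pop\Jop f=0
\label{eq-system}
\end{equation}
has no solution $f\in L^1(\R)$ other than $f=0$.
\end{lem}

\begin{proof}
Parametrize $\Gamma$ by
\[
t\mapsto\Big(\frac{t}{a\alpha},\frac{1}{a\beta t}\Big),
\qquad t\in\R\setminus\{0\}.
\]
The finite absolutely continuous measures $\mu$ on $\Gamma$ then correspond
bijectively to the measures $f(t)\,\diff t$ with $f\in L^1(\R)$. For $n\in\Z$,
\begin{align*}
\widehat\mu(\alpha n,0)&=\int_\R\e^{\pi\imag nt/a}f(t)\,\diff t
=\int_0^{2a}\e^{\pi\imag nt/a}\,\Pop f(t)\,\diff t,\\
\widehat\mu(0,-\beta n)&=\int_\R\e^{-\pi\imag n/(at)}f(t)\,\diff t
=\int_0^{2a}\e^{\pi\imag nt/a}\,\Pop\Jop f(t)\,\diff t.
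\end{align*}
So $\widehat\mu$ vanishes on $\Lambda$ exactly when all the Fourier
coefficients of $\Pop f$ and $\Pop\Jop f$ vanish.
\end{proof}

\noindent\textbf{A rational solution.}
Let
\[
p=\sqrt{a^2-1}-a,\qquad q=\sqrt{a^2-1}+a,
\]
where the root means $\imag\sqrt{1-a^2}$ if $a<1$. Then $q-p=2a$ and $pq=-1$.
We define
\begin{equation}
w(t)=\frac1{t-p}-\frac1{t-q}=\frac{2a}{1+(p+q)t-t^2}.
\label{eq-w}
\end{equation}
Since $q-p=2a$, the first expression shows that the series $\Pop w$
telescopes to zero. The second shows that this series converges absolutely,
and that $\Jop$ changes the sign of $w$. Thus
\begin{equation}
\Pop w=0,\qquad \Jop w=-w.
\label{eq-wprop}
\end{equation}
In particular, $w$ solves \eqref{eq-system} for every $a>0$.

\section{Necessity of the condition $\alpha\beta\le1$}

If $\alpha\beta>1$, then $a<1$, and the poles $p,q$ lie off the real line.
Hence $w$ is a nonzero solution of \eqref{eq-system} in $L^1(\R)$. By Lemma
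\ref{lem-per}, $(\Gamma,\Lambda)$ is not a Heisenberg uniqueness pair.

\section{Sufficiency of the condition $\alpha\beta\le1$}

\noindent\textbf{Passing to absolute values.}
Now let $\alpha\beta\le1$, so that $a\ge1$. Suppose that $f\in L^1(\R)$ solves
\eqref{eq-system}, and put $h=|f|+|\Jop f|$. Isolating the term $k=0$ in each
of the two series in \eqref{eq-system}, we find that
\begin{equation}
\Jop h=h,\qquad 0\le h(t)\le\sum_{k\ne0}h(t+2ak),\quad t\in\R.
\label{eq-h}
\end{equation}
The next proposition gives $f=0$. In view of Lemma \ref{lem-per}, it completes
the proof of Theorem \ref{thm-main}.

\begin{prop}
\label{prop-main}
If $a\ge1$ and $h\in L^1(\R)$ satisfies \eqref{eq-h}, then $h=0$.
\end{prop}

\begin{proof}
Here $p$ and $q$ are real, $q\ge1$, and the interval $I={]p,q[}$ has length
$2a$. By \eqref{eq-w}, $w$ is positive on $I$ and negative off $[p,q]$. The
two identities \eqref{eq-wprop} therefore tell us that
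\begin{equation}
|w(t)|=\sum_{k\ne0}|w(t+2ak)|,\qquad t\in I,
\label{eq-absw}
\end{equation}
and that $t\mapsto-1/t$ interchanges $I$ and $\R\setminus I$, apart from
finitely many points.
\medskip

\noindent\textbf{The ratio $h/|w|$ is periodic.}
Put
\[
v=|w|+\imag h,\qquad g=|v|-|w|.
\]
Then $0\le g\le h$, so $g$ is integrable. Moreover, $\Jop$ fixes $|w|$ and
$h$, hence also $|v|$ and $g$. The substitution $t\mapsto-1/t$ now gives
\begin{equation}
\int_I g(t)\,\diff t=\int_{\R\setminus I}g(t)\,\diff t
=\int_I\,\sum_{k\ne0}g(t+2ak)\,\diff t<+\infty.
\label{eq-mass}
\end{equation}
For almost every $t\in I$, the series $\sum_{k\ne0}v(t+2ak)$ converges
absolutely. By \eqref{eq-absw} its real part is $|w(t)|$, and by \eqref{eq-h}
its imaginary part is at least $h(t)\ge0$. Consequently,
\begin{equation}
|v(t)|\le\bigg|\sum_{k\ne0}v(t+2ak)\bigg|\le\sum_{k\ne0}|v(t+2ak)|,
\qquad t\in I.
\label{eq-triangle}
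\end{equation}
Subtracting \eqref{eq-absw}, we get $g(t)\le\sum_{k\ne0}g(t+2ak)$ on $I$. By
\eqref{eq-mass}, the two sides have the same finite integral. Hence both
inequalities in \eqref{eq-triangle} are equalities for almost every $t\in I$.

Equality in the first means that $\sum_{k\ne0}v(t+2ak)=v(t)$. Equality in the
second means that every term has the same argument as the sum (no term is
zero, as $w$ has no zeros). So $\arg v(t+2ak)=\arg v(t)$ for all $k\in\Z$,
and the function
\[
\varphi=\frac{h}{|w|}=\tan(\arg v)
\]
is $2a$-periodic. Since $\Jop$ fixes $h$ and $|w|$, we also have
$\varphi(-1/t)=\varphi(t)$. It follows that
\begin{equation}
\varphi(2a-1/t)=\varphi(t),\qquad t\in\R.
\label{eq-inv}
\end{equation}

\noindent\textbf{The ratio $h/|w|$ vanishes.}
We pass to the variable
\[
s=s(t)=\frac{t-p}{t-q}=1+\frac{2a}{t-q},\qquad
\frac{\diff s}{s}=w(t)\,\diff t,
\]
which maps $\R\setminus[p,q]$ bijectively onto
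${]0,+\infty[}\setminus\{1\}$, and we write $\Phi(s)=\varphi(t)$. From
$2a=q+1/q$ and $p=-1/q$ we obtain
\[
s(2a-1/t)=1+\frac{(q^2+1)t}{t-q}=q^2s(t)+2.
\]
Thus \eqref{eq-inv} says that $\Phi\circ A=\Phi$, where $A(s)=q^2s+2$.

Let $A_n$ be the $n$-th iterate of $A$, for $n\ge0$. As $q\ge1$, we have
\[
A_n(s)=q^{2n}s+2\sum_{j=0}^{n-1}q^{2j}\le q^{2n}(2n+2),\qquad 0<s\le2,
\]
and the intervals $A_n({]0,2]})={]A_n(0),A_{n+1}(0)]}$ partition
${]0,+\infty[}$. Therefore
\[
\int_{\R\setminus I}h(t)\,\diff t
=\int_0^{+\infty}\Phi(s)\,\frac{\diff s}{s}
=\sum_{n=0}^{+\infty}\int_0^2\Phi(s)\,\frac{q^{2n}\,\diff s}{A_n(s)}
\ge\sum_{n=0}^{+\infty}\frac1{2n+2}\int_0^2\Phi(s)\,\diff s.
\]
The left-hand side is finite and the harmonic series diverges, so $\Phi=0$ on
${]0,2]}$. The two equalities in the same display then show that $h=0$ on
$\R\setminus I$. Since $\Jop h=h$, we have $h=0$ on $I$ as well.
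\end{proof}

\section{An application and a limitation}

\noindent\textbf{Shifted lattice-crosses.}
Proposition \ref{prop-main} sees only absolute values, so it also gives
uniqueness for
\[
\big((\alpha\Z+\theta_1)\times\{0\}\big)\cup
\big(\{0\}\times(\beta\Z+\theta_2)\big),
\qquad \theta_1,\theta_2\in\R,\quad\alpha\beta\le1.
\]
Indeed, if $\widehat\mu$ vanishes on this set, the computation in Lemma
\ref{lem-per} shows that $\Pop$ annihilates both
\[
\e^{\pi\imag\theta_1t/(a\alpha)}f(t)\quad\text{and}\quad
\e^{-\pi\imag\theta_2t/(a\beta)}\,\Jop f(t).
\]
Then $h=|f|+|\Jop f|$ again satisfies \eqref{eq-h}, and $\mu=0$. The question
of shifts was raised in \cite{HM}, and this conclusion is known by other
methods; see \cite{RR} and \cite{HM3}.
\medskip

\noindent\textbf{Irregular crosses.}
Our proof begins with periodization, and so requires equally spaced points on
each axis. The method of \cite{RR} also covers unequal spacings, under
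square integrability assumptions on the density. We do not know whether the
present argument can be adapted to such crosses.

\end{document}
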